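\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\cof}{cof}

\title[The HRR singularity along a crack front]{Energy concentration and the\\ Hutchinson--Rice--Rosengren singularity\\ along a crack front}
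\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that weak solutions for power-law hardening materials have the singularity order predicted by Hutchinson, Rice and Rosengren, for every hardening exponent $n>1$ and at every point $z$ of a $C^2$ crack front in three dimensions. The $J$-integral has a continuous density $J$ on the front, and $r^{-2}\int_{B_r(z)}|\sigma|^{n+1}$ is comparable to $J(z)$ as $r\to0$. Every blow-up is independent of the tangential variable. We also prove that the separable plane fields of modes I and II exist for every $n>1$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Fracture criteria rest on the principle that one number measures the strength of the stress field near a crack tip. In linear elasticity this is a theorem. The stress behaves like $r^{-1/2}$, and the squares of its coefficients determine the $J$-integral of Cherepanov and Rice (cf.~\cite{W57,Ch67,R68}). Full expansions are known along smooth fronts (cf.~\cite{CDD03}), and a monotonicity formula is available for connected plane cracks (cf.~\cite{LLN26}).

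For materials whose strain grows like the $n$-th power of the stress, Hutchinson (cf.~\cite{H68}) and Rice and Rosengren (cf.~\cite{RR68}) predicted in 1968 that
\begin{equation}\label{HRR}
 |\sigma|\sim\Bigl(\frac Jr\Bigr)^{\frac1{n+1}},\qquad
 |e(u)|\sim\Bigl(\frac Jr\Bigr)^{\frac n{n+1}}.
\end{equation}
This is the HRR singularity, on which the use of $J$ in ductile fracture is based. Its derivation assumes that the solution has a leading term in separated variables, whose angular part is then computed numerically. In three dimensions one assumes in addition that a pointwise value of $J$ exists and that the state near the front is asymptotically plane. These assumptions have been tested by computation (cf.~\cite{NP90}).

Much less has been proved. The antiplane problem is scalar, and it can be treated by the hodograph transformation or by comparison principles (cf.~\cite{R67,T83}). Neither tool applies to the system. There, asymptotic expansions are unknown in general (cf.~\cite{KS06}). Even in the interior, the results of Bildhauer and Fuchs give continuity of the stress in the plane, but only partial regularity in space (cf.~\cite{BF1,BF2}). The work closest to ours is due to Knees. She proved global fractional Sobolev regularity of the stress, of order just below $1/(n+1)$, in agreement with \eqref{HRR} (cf.~\cite{K06a}). She also justified the Griffith formula and the $J$-integral for plane cracks (cf.~\cite{K06b}). These results do not bound the singularity in terms of $J$. Buliga introduced measures of energy release and of energy concentration on a crack front, and pointed out that no relation between them is evident in three dimensions (cf.~\cite{B99,B07}).

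We prove \eqref{HRR}, in the sense of averages over balls, for all weak solutions and at every point of a curved front. To our knowledge this is new even for a straight crack in plane strain. The proof uses one-sided translations, as in Savar\'e \cite{S98} and Knees \cite{K06a}, and a variant of Widman's hole-filling argument \cite{Wi71}. It also uses the convexity remainder of a one-sided deformation, by which Ortega \cite{O26} obtains the boundary term in the Pohozaev identity for the fractional $p$-Laplacian. Lemmas~\ref{lem:remainder} and~\ref{lem:normal} apply that device to stresses.

Let $n>1$ and put
\[
 q=n+1>2,\qquad p=\frac q{q-1}=1+\frac1n<2.
\]
We write $\Sy$ for the symmetric $3\times3$ matrices and $e(u)=\sym\nabla u$. Let $A$ and $M$ be symmetric positive semidefinite linear maps on $\Sy$, with $\ker M=\{0\}$ or $\ker M=\R\,\mathrm{Id}$. Set
\[
 |\sigma|_M=(M\sigma:\sigma)^{1/2},\qquad N(\sigma)=|\sigma|_M^{q-2}M\sigma,\qquad
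 W^*(\sigma)=\tfrac12A\sigma:\sigma+\tfrac1q|\sigma|_M^q .
\]
If $M$ is a multiple of the deviatoric projection, $DW^*=A+N$ is the Ramberg--Osgood law. For $A=0$ it becomes the incompressible Norton--Hoff law of steady creep. General $M$ allows for anisotropy.

Let $\Omega\subset\R^3$ be bounded and open. The crack is a relatively closed, embedded $C^2$ surface with boundary $\Gamma\subset\Omega$. Its boundary $\gamma\subset\Omega$ is the front, and $\nu$ is the outward unit conormal on $\gamma$. We study
\begin{equation}\tag{$P$}\label{P}
 \begin{cases}
 e(u)=A\sigma+N(\sigma),\quad \dv\sigma=0&\text{in }\Omega\setminus\Gamma,\\
 \text{zero traction}&\text{on both faces of }\Gamma.
 \end{cases}
\end{equation}
A weak solution is a pair $u\in W^{1,p}(\Omega\setminus\Gamma;\R^3)$, $\sigma\in L^q(\Omega;\Sy)$ that satisfies the constitutive law a.e.\ and
\begin{equation}\label{weak}
 \int_\Omega\sigma:\nabla\varphi\,dx=0
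\end{equation}
for all $\varphi\in W^{1,p}(\Omega\setminus\Gamma;\R^3)$ vanishing outside a compact subset of $\Omega$. Nothing is prescribed on $\partial\Omega$. Plane strain solutions are solutions independent of $x_3$. So are plane stress solutions, once their positive definite plane tensor is extended to $\Sy$ by the identity.

The stored energy is $W=\sigma:e(u)-W^*(\sigma)$. For $X\in C^1_c(\Omega;\R^3)$ tangent to $\Gamma$, the $J$-integral in domain form is
\begin{equation}\label{Jdef}
 \cJ[X]=\int_\Omega\bigl(\sigma:(\nabla u\,DX)-W\dv X\bigr)\,dx.
\end{equation}
By \eqref{weak}, it does not change when a rigid motion is added to $u$.

\medskip
\noindent\textbf{Sketch of the proof.}
Consider first the half-plane crack $\Gamma_0=\{x_1\le0,\ x_2=0\}$, with $A=0$. At scale $r$ we follow three quantities of the same dimension. They are the rescaled energy $G(r)$, the mean value $I(r)$ of $J$ over a piece of front of length comparable to $r$, and the energy $m(r)$ of the derivative along the front. Korn's inequality gives $I\le CG$. The problem is the reverse inequality, because the integrand of \eqref{Jdef} has no sign.

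We transport the stress by a flow that advances the front by $h$. The new stress is still in equilibrium, and the convexity remainder between the two stresses equals $hI(1)+O(h^p)$ when $G(1)=1$. Thus, if $I$ is small, the solution varies little in the direction $x_1$. If $m$ is small as well, it nearly depends on $x_2$ alone, and it cannot concentrate on a line. This gives a fixed $\vartheta<1$ with
\[
 G(\vartheta r)\le\tfrac12G(r)+C\bigl(I(r)+m(r)\bigr).
\]

In space $I(r)$ changes with $r$, by an amount controlled by a power of $m(r)$. Finiteness of $m$ is not enough to sum these changes over dyadic scales. The usual hole-filling estimate is not available, since the linearized equation carries a degenerate weight and a pressure. We show instead that the energy of a tangential difference quotient is a H\"older continuous function of its step. This yields hole filling across long ranges of scales, and decay at the rate
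\begin{equation}\label{omega}
 \omega(r)=\exp\bigl(-a\sqrt{\log(1/r)}\bigr).
\end{equation}
Every positive power of $\omega$ is summable over dyadic scales. Curvature and the elastic term $A\sigma$ are then treated as perturbations.

\begin{theorem}\label{thm:main}
Let $n>1$ and let $(u,\sigma)$ be a weak solution of \eqref{P}.
\begin{enumerate}
\item[(i)] There is a continuous function $J:\gamma\to[0,\infty)$ such that, for every $X\in C^1_c(\Omega;\R^3)$ tangent to $\Gamma$,
\begin{equation}\label{identity}
 \cJ[X]=\int_\gamma J\,X\cdot\nu\,d\cH^1.
\end{equation}
\item[(ii)] There are $a,c,C>0$, depending only on $n$ and $M$, with the following property. For each compact $K\subset\gamma$ there are $C_K,r_K>0$ such that
\begin{equation}\label{law}
 cJ(z)-C_K\omega(r)\le\frac1{r^2}\int_{B_r(z)}|\sigma|^{n+1}\,dx\le CJ(z)+C_K\omega(r)
\end{equation}
for all $z\in K$ and $r<r_K$. The same holds with $|e(u)|^{1+1/n}$ in place of $|\sigma|^{n+1}$.
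\item[(iii)] Let $z\in\gamma$, and choose axes in which the tangent half-plane to $\Gamma$ at $z$ is $\Gamma_0$. Every sequence $r_k\to0$ has a subsequence along which
\[
 r_k^{1/(n+1)}\sigma(z+r_k\,\cdot)\longrightarrow\sigma_\infty\quad\text{in }L^{n+1}_{\rm loc}(\R^3).
\]
Here $(u_\infty,\sigma_\infty)$ solves \eqref{P} locally in $\R^3$ with $A=0$ and $\Gamma=\Gamma_0$. Both fields are independent of $x_3$, and their $J$-integral has constant density $J(z)$.
\end{enumerate}
\end{theorem}

The second result concerns the angular problem of \cite{H68,RR68}. For a symmetric $2\times2$ matrix and $\kappa\ge0$, let
\begin{equation}\label{plane}
 M\sigma=\sigma-\tfrac12(\tr\sigma)\mathrm{Id}+\kappa(\tr\sigma)\mathrm{Id}.
\end{equation}
Up to a constant, $\kappa=0$ and $\kappa=1/6$ give the von Mises law in plane strain and in plane stress. The angular problem has mostly been studied numerically or by perturbation (cf.~\cite{SY15}). A series construction for plane strain is given in \cite{ZFW97}; we do not use it.

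\begin{theorem}\label{thm:fields}
For every $n>1$ and $\kappa\ge0$, the plane problem $e(u)=N(\sigma)$, $\dv\sigma=0$, with a traction-free crack along the negative $x_1$-axis, has nonzero solutions
\[
 u=r^{\frac1{n+1}}U(\theta),\qquad\sigma=r^{-\frac1{n+1}}S(\theta),\qquad U\in C^1([-\pi,\pi]),\quad S\in C([-\pi,\pi]),
\]
of mode I (symmetric about the crack line) and of mode II (antisymmetric).
\end{theorem}

\begin{remark}
By \eqref{law}, these fields have $J>0$. Theorem~\ref{thm:main} determines the order of the singularity and its amplitude up to constants, in an integral sense. We do not prove pointwise bounds, nor that $\sigma_\infty$ is unique or separable.
\end{remark}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:model} treats the flat model problem and the decay of $m$. Section~\ref{sec:comparison} compares a stress with its transport and relates $G$ to $I$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:front}, together with a law for the crack opening. Theorem~\ref{thm:fields} is proved in Section~\ref{sec:fields}.

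\section{The model problem and tangential regularity}\label{sec:model}

Let $Q_r=(-r,r)^3$ and $D_r=Q_r\setminus\Gamma_0$. Let $\cW_r$ be the space of fields in $W^{1,p}(\R^3\setminus\Gamma_0;\R^3)$ that vanish outside $Q_r$. Since we shall rotate the axes, $M$ may be any element of the compact set $\cM$ of rotations of the given tensor. The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$ and $\cM$.

Put
\[
 V(\sigma)=|\sigma|_M^{\frac{q-2}2}M^{1/2}\sigma,\qquad
 \cB(\sigma,\tau)=\tfrac1q|\tau|_M^q-\tfrac1q|\sigma|_M^q-N(\sigma):(\tau-\sigma).
\]
The standard inequalities for $|\xi|^q$ (cf.~\cite{DE08}), applied to $\xi=M^{1/2}\sigma$, give
\begin{gather}
 \cB(\sigma,\tau)\approx(N(\sigma)-N(\tau)):(\sigma-\tau)\approx|V(\sigma)-V(\tau)|^2\gtrsim|\sigma-\tau|_M^q,\label{mono}\\
 |N(\sigma)-N(\tau)|\lesssim(|\sigma|+|\tau|)^{\frac{q-2}2}|V(\sigma)-V(\tau)|\lesssim(|\sigma|+|\tau|)^{q-2}|\sigma-\tau|.\label{Nlip}
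\end{gather}
The connected set $D_r$ is a union of three overlapping boxes. Hence $W^{1,p}(D_r)$ embeds compactly in $L^p$, and Korn's inequalities (cf.~\cite{DRS10}) hold:
\begin{equation}\label{korn}
 \|\nabla w\|_{L^p(D_r)}\lesssim\|e(w)\|_{L^p(D_r)}+r^{-1}\|w\|_{L^p(D_r)},\qquad
 \|\nabla w\|_{L^p(D_r)}\lesssim\|e(w)\|_{L^p(D_r)}.
\end{equation}
The second one requires $w\in\cW_r$ or $\int_{D_r}\skw\nabla w=0$. The free faces also determine the pressure, with no additive constant.

\begin{lemma}\label{lem:pressure}
For $\tau\in L^q(Q_r;\R^{3\times3})$,
\[
 \|\tau\|_q\lesssim\bigl\||\sym\tau|_M\bigr\|_q+\|\skw\tau\|_q+\sup\Bigl\{\int\tau:\nabla\varphi:\ \varphi\in\cW_r,\ \|\nabla\varphi\|_p\le1\Bigr\}.
\]
\end{lemma}
\begin{proof}
Take $r=1$. Only $\pi=\tr\tau$ has to be estimated. For this it suffices to test with $\varphi\in\cW_1$ such that $\dv\varphi=|\pi|^{q-2}\pi$ and $\|\nabla\varphi\|_p\lesssim\|\pi\|_q^{q-1}$. Let $Q^\pm=Q_1\cap\{\pm x_2>0\}$, and choose $\zeta\in C_c^\infty(Q_1\cap\{x_1<0\})$ with $\int_{\{x_2=0\}}\zeta=1$. The fields $\zeta\mathbf 1_{Q^\pm}e_2$ belong to $\cW_1$, and their divergences have integrals $\mp1$. After subtracting multiples of them, the datum has mean zero on each of $Q^\pm$. Bogovski\u\i's theorem (cf.~\cite{DRS10}) then solves the equation in $W_0^{1,p}(Q^\pm)$.
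\end{proof}

A \emph{model solution} in $Q_R$ is a weak solution of \eqref{P} with $\Omega=Q_R$, $\Gamma=\Gamma_0\cap Q_R$ and $A=0$. Fix $\eta\in C_c^\infty(Q_1)$ with $\eta\ge0$ and $\eta=1$ on $Q_{1/4}$, such that $\chi(t)=\eta(0,0,t)$ is even and has integral one. With $\eta_r=r^{-1}\eta(\cdot/r)$ and $V=V(\sigma)$, define
\[
 G(r)=\frac1{r^2}\int_{Q_r}|\sigma|^q,\qquad I(r)=\cJ[\eta_re_1],\qquad m(r)=\int_{Q_r}|\partial_3V|^2.
\]
The rescaled pair $(b^nr^{-1}u(r\,\cdot),\,b\sigma(r\,\cdot))$, $b>0$, is again a model solution. Its three quantities at scale $\rho$ are $b^q/r$ times the original ones at scale $\rho r$. We may therefore prove each estimate at unit scale and unit energy. We always subtract a rigid motion, so that $\|u\|_{W^{1,p}}\lesssim\|e(u)\|_p$. Lemma~\ref{lem:pressure} and \eqref{korn} give
\begin{equation}\label{equiv}
 G(r)\approx\frac1{r^2}\int_{Q_r}|V|^2\approx\frac1{r^2}\int_{Q_r}|e(u)|^p,\qquad|I(r)|\lesssim G(r).
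\end{equation}

\begin{lemma}\label{lem:compact}
Let $(u_k,\sigma_k)$ be model solutions in $Q_1$ with tensors $M_k\in\cM$, bounded in $W^{1,p}\times L^q$. A subsequence converges to a model solution, strongly in $W^{1,p}(D_\rho)\times L^q(Q_\rho)$ for every $\rho<1$.
\end{lemma}
\begin{proof}
We may assume that $M_k\to M$ and that $u_k$ converges in $L^p$. If $N$ is associated with $M$, homogeneity gives $e(u_k)-N(\sigma_k)\to0$ in $L^p$. For $0\le\zeta\in C_c^\infty(Q_1)$, test the equations with $\zeta(u_k-u_l)$:
\[
 \int\zeta(\sigma_k-\sigma_l):e(u_k-u_l)=-\int(\sigma_k-\sigma_l):\bigl((u_k-u_l)\otimes\nabla\zeta\bigr)\longrightarrow0.
\]
By \eqref{mono} and Lemma~\ref{lem:pressure}, $\sigma_k$ is Cauchy in $L^q(Q_\rho)$. The convergence of $\nabla u_k$ follows from \eqref{Nlip} and \eqref{korn}.
\end{proof}

We write $\delta_hf=f(\cdot+he_3)-f$. Translations along $e_3$ preserve $\Gamma_0$, so $\delta_h\sigma$ satisfies \eqref{weak} on smaller cubes.

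\begin{lemma}\label{lem:tangential}
For a model solution in $Q_{2r}$ one has $m(r)\lesssim G(2r)$. If $r=1$ and $G(2)\le1$, then $\|\partial_3u\|_{W^{1,p}(D_1)}\lesssim1$. Moreover, if $m(2r)<\infty$,
\begin{equation}\label{dsigma}
 \int_{Q_r}|\delta_h\sigma|^q\lesssim h^2m(2r)\qquad\text{for }|h|\le r.
\end{equation}
\end{lemma}
\begin{proof}
Let $r=1$, $G(2)\le1$ and $0<h<1/4$. Set $w=\delta_hu/h$ and $y(t)=h^{-2}\int_{Q_t}|\delta_hV|^2$ for $1\le t\le3/2$. We have $\|w\|_{L^p(Q_t)}\lesssim1$. By \eqref{Nlip}, H\"older's inequality and \eqref{korn},
\begin{equation}\label{wbound}
 \|w\|_{W^{1,p}(D_t)}\lesssim1+y(t)^{1/2}.
\end{equation}
For $1\le s<t$, take a standard cutoff $\zeta$ between $Q_s$ and $Q_t$ and test with $\zeta w$. Moving the difference quotient away from $\sigma$, we get
\[
 y(s)\lesssim-\frac1h\int\delta_h\sigma:(w\otimes\nabla\zeta)
 \le\|\sigma\|_q\,\|\partial_3(w\otimes\nabla\zeta)\|_p
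 \lesssim\frac{1+y(t)^{1/2}}{(t-s)^2}.
\]
Thus $y(s)\le\frac12y(t)+C(t-s)^{-4}$. The usual iteration (cf.~\cite[Lemma 6.1]{Gi03}) gives $y(1)\lesssim1$. Letting $h\to0$ here and in \eqref{wbound} proves the first two assertions. The last one follows from Lemma~\ref{lem:pressure} applied to $\delta_h\sigma$, together with \eqref{mono}.
\end{proof}

The next proposition is the step that allows us to reach every point of the front.

\begin{proposition}\label{prop:hole}
There is $\lambda=\lambda(n,\cM)<1$ such that every model solution in $Q_{4r}$ satisfies
\begin{equation}\label{hole}
 m(\rho r)\le\lambda\,m(r)+C\rho^{1/q}G(4r)\qquad\text{for }0<\rho\le1/16.
\end{equation}
\end{proposition}
\begin{proof}
Let $r=1$ and $G(4)=1$. Lemma~\ref{lem:tangential} gives
\begin{equation}\label{input}
 m(2)+\|\partial_3u\|_{W^{1,p}(D_1)}\lesssim1,\qquad\|\delta_h\sigma\|_{L^q(Q_1)}\lesssim|h|^{2/q}\quad(|h|\le1).
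\end{equation}
Fix $\zeta\in C_c^\infty(Q_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/4}$. For $0<h\le1/4$ put
\[
 F(h)=\frac1{h^2}\int\zeta\,\delta_h\sigma:\delta_he(u)=-\frac1{h^2}\int\delta_h\sigma:(\delta_hu\otimes\nabla\zeta),
\]
where the equality is \eqref{weak}. Write $\delta_hu=\int_0^h\partial_3u(\cdot+te_3)\,dt$, move the other difference onto the second factor, and translate. This gives $F(h)=h^{-2}\int_0^h\!\int_0^h\Lambda(s,t)\,ds\,dt$, with
\[
 \Lambda(s,t)=\int\sigma(x+(s-t)e_3):\partial_3\bigl[\partial_3u(x)\otimes\nabla\zeta(x-te_3)\bigr]\,dx.
\]
The integrand is supported in $Q_{3/4}$. By \eqref{input}, $|\Lambda(s,t)-\Lambda(0,0)|\lesssim h^{2/q}$ for $s,t\in[0,h]$. In particular $F(h)\to\Lambda(0,0)$ as $h\to0$, and \eqref{mono} gives $\Lambda(0,0)\gtrsim m(1/4)$. Consequently, for every $h\le1/4$,
\begin{equation}\label{onestepsize}
 m(1/4)\lesssim F(h)+h^{2/q}\lesssim\frac1{h^2}\int_{Q_{1/2}}|\delta_hV|^2+h^{2/q}.
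\end{equation}

A difference quotient of step $h$ is little affected by a much smaller cube. Indeed, split $|\partial_3V|=f_1+f_2$, where $f_1$ is its restriction to $Q_{h^2}$. A line parallel to $e_3$ meets this cube in length at most $2h^2$. The Cauchy--Schwarz inequality therefore gives
\[
 \frac{|\delta_hV(x)|^2}{h^2}\le\frac2h\int_0^h\bigl(2hf_1^2+f_2^2\bigr)(x+te_3)\,dt.
\]
Integrate over $Q_{1/2}$ and use \eqref{onestepsize}. Since $m(h^2)\le m(1/4)\lesssim1$, we obtain
\[
 m(h^2)\le C_1\bigl(m(1)-m(h^2)\bigr)+Ch^{2/q}.
\]
This is \eqref{hole} with $\rho=h^2$ and $\lambda=C_1/(1+C_1)$.
\end{proof}

\section{Comparison with a transported stress}\label{sec:comparison}

We first return to a general weak solution of \eqref{P}. We deform the stress rather than the displacement, so that incompressibility imposes no constraint. Extend $W^*$ to all matrices by $W^*(\tau)=W^*(\sym\tau)$.

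Let $X\in C_c^1(\Omega;\R^3)$ be tangent to $\Gamma$, with $X\cdot\nu\ge0$ on $\gamma$. Let $\Phi_h$ be the flow of $-X$. This field is tangent to $\Gamma$ and does not point outward along $\gamma$, so $\Phi_h(\Gamma)\subset\Gamma$ for $h\ge0$. Define
\[
 \sigma_h=(\sigma\circ\Phi_h)\cof D\Phi_h,\qquad
 R_h=\int_\Omega\bigl(W^*(\sigma_h)-W^*(\sigma)-e(u):(\sigma_h-\sigma)\bigr)\,dx.
\]
Since $e(u)=DW^*(\sigma)$ and $W^*$ is convex, $R_h\ge0$.

\begin{lemma}\label{lem:remainder}
The field $\sigma_h$ satisfies \eqref{weak}, and $R_h/h\to\cJ[X]$ as $h\downarrow0$. Consequently, there is a nonnegative Radon measure $\mu$ on $\gamma$ such that
\begin{equation}\label{measure}
 \cJ[X]=\int_\gamma X\cdot\nu\,d\mu\qquad\text{for all $X\in C_c^1(\Omega;\R^3)$ tangent to $\Gamma$}.
\end{equation}
\end{lemma}
\begin{proof}
A change of variables gives $\int\sigma_h:\nabla\varphi=\int\sigma:\nabla(\varphi\circ\Phi_h^{-1})$. The last test function can jump only on $\Phi_h(\Gamma)\subset\Gamma$, so the integral is zero. Now $\sigma_h-\sigma$ has compact support. Testing with a cutoff of $u$ gives $\int(\sigma_h-\sigma):\nabla u=0$. As $\sigma$ is symmetric, we conclude that
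\begin{equation}\label{Rexact}
 R_h=\int\bigl(W^*(\sigma_h)-W^*(\sigma)\bigr)+\int\skw\nabla u:\sigma_h.
\end{equation}
Put $L=DX^T-(\dv X)\mathrm{Id}$. Uniformly in $\Omega$,
\[
 \cof D\Phi_h=\mathrm{Id}+hL+o(h),\qquad\det D\Phi_h^{-1}=1+h\dv X+o(h).
\]
Changing variables in the integral of $W^*(\sigma_h)$, we find
\begin{align}
 \int\bigl(W^*(\sigma_h)-W^*(\sigma)\bigr)&=h\int\bigl(e(u):\sigma L+W^*(\sigma)\dv X\bigr)+o(h),\label{exp1}\\
 \int\skw\nabla u:\sigma_h&=h\int\skw\nabla u:(\sigma\circ\Phi_h)L+o(h).\label{exp2}
\end{align}
Since $\sigma\circ\Phi_h\to\sigma$ in $L^q$, the quotient $R_h/h$ tends to
\[
 \int\bigl(\nabla u:\sigma L+W^*(\sigma)\dv X\bigr)=\cJ[X].
\]
Thus $\cJ[X]\ge0$ whenever $X\cdot\nu\ge0$. Applying this to $\pm X$ shows that $\cJ[X]$ depends only on the function $X\cdot\nu$ on $\gamma$. By a partition of unity, every function in $C_c^1(\gamma)$ has this form. A positive functional on $C_c^1(\gamma)$ is a Radon measure.
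\end{proof}

In particular $I(r)\ge0$ for model solutions. We now make the computation quantitative.

\begin{lemma}\label{lem:normal}
For a model solution in $Q_1$ with $G(1)\le1$,
\begin{equation}\label{normal}
 \int_{Q_{1/8}}|V(x-he_1)-V(x)|^2\,dx\lesssim hI(1)+h^p\qquad\text{for }0<h\le1/8.
\end{equation}
\end{lemma}
\begin{proof}
Take $X=\eta e_1$. This field is smooth and $|D^2W^*(\tau)|\lesssim|\tau|^{q-2}$, so the errors in \eqref{exp1} and \eqref{exp2} are $O(h^2)$. Hence
\[
 R_h\le hI(1)+Ch^2+Ch\|\sigma\circ\Phi_h-\sigma\|_q.
\]
We have $\|\sigma_h-\sigma\circ\Phi_h\|_q\lesssim h$, which also bounds $\|\skw\sigma_h\|_q$. Moreover $R_h=\int\cB(\sigma,\sym\sigma_h)$. Lemma~\ref{lem:pressure} for $\sigma_h-\sigma$ and \eqref{mono} give
\[
 \|\sigma\circ\Phi_h-\sigma\|_q\lesssim R_h^{1/q}+h.
\]
By Young's inequality, $R_h\le2hI(1)+Ch^p$. On $Q_{1/8}$ one has $\sigma_h=\sigma(\cdot-he_1)$, and \eqref{mono} finishes the proof.
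\end{proof}

\begin{proposition}\label{prop:step}
There is $\vartheta=2^{-k_0}$, depending only on $n$ and $\cM$, such that every model solution in $Q_r$ satisfies
\begin{equation}\label{step}
 G(\vartheta r)\le\tfrac12G(r)+C\bigl(I(r)+m(r/2)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $r=1$ and $G(1)=1$. Until they are chosen, the integers $k_0>l\ge3$ do not affect the constants. For $l\le j\le k_0$ set
\[
 S_j=(-2^{-j},2^{-j})\times(-\vartheta,\vartheta)\times(-\tfrac18,\tfrac18),\qquad a_j^2=2^j\int_{S_j}|V|^2.
\]
With $h=2^{-j-1}$, the boxes $S_{j+1}\pm he_1$ are the two halves of $S_j$. One of them carries at most half of $\int_{S_j}|V|^2$. Comparing $S_{j+1}$ with that half by \eqref{normal}, we obtain
\[
 a_{j+1}\le a_j+C\bigl(I(1)+2^{-j(p-1)}\bigr)^{1/2}.
\]
Since $p>1$, summation gives
\[
 a_{k_0}\le a_l+C2^{-l(p-1)/2}+Ck_0I(1)^{1/2}.
\]
The one-dimensional Sobolev inequality in $x_3$ yields
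\[
 \int_{Q_\vartheta}|V|^2\lesssim\vartheta\int_{S_{k_0}}\bigl(|V|^2+|\partial_3V|^2\bigr).
\]
Together with \eqref{equiv}, these estimates give
\[
 G(\vartheta)\le C\Bigl(2^{-l(p-1)}+2^l\int_{Q_{1/2}\cap\{|x_2|<\vartheta\}}|V|^2+k_0^2I(1)+\vartheta^{-1}m(1/2)\Bigr).
\]
Choose $l$ so that the first term contributes at most $1/4$. By Lemma~\ref{lem:compact}, the functions $|V|^2$ coming from normalized solutions are equi-integrable in $Q_{1/2}$. We can therefore choose $k_0$ so that the second term contributes at most $1/4$.
\end{proof}

\begin{lemma}\label{lem:drift}
For a model solution in $Q_{2r}$ with $m(2r)<\infty$,
\begin{equation}\label{drift}
 |I(\rho)-I(r)|\lesssim G(2r)^{1/p}m(2r)^{1/q}\qquad\text{for }r/2\le\rho\le r.
\end{equation}
\end{lemma}
\begin{proof}
Let $r=1$ and $G(2)=1$. Put $g=\rho^{-1}\chi(\cdot/\rho)$. By \eqref{measure}, $I(1)-I(\rho)=\int(\chi-g)\,d\mu$. Both functions have integral one and $\chi*g=g*\chi$, so
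\[
 \chi-g=\int_{-1}^1g(h)\bigl[\chi-\chi(\cdot-h)\bigr]dh-\int_{-1}^1\chi(h)\bigl[g-g(\cdot-h)\bigr]dh.
\]
The number $\int\chi(\cdot-h)\,d\mu$ is $I(1)$ for the translated solution $(u,\sigma)(\cdot+he_3)$. Similarly, $\int g(\cdot-h)\,d\mu$ is its $I(\rho)$. Subtract from each of the two displacements its own mean rotation on $Q_1$. By \eqref{korn}, \eqref{Nlip} and \eqref{dsigma}, their gradients then differ by at most $Cm(2)^{1/q}$ in $L^p(Q_1)$. The stresses differ by the same amount in $L^q(Q_1)$. Formula \eqref{Jdef} now bounds the $\mu$-integral of each bracket by $Cm(2)^{1/q}$.
\end{proof}

\section{Concentration at the front and the HRR law}\label{sec:front}

We combine the preceding estimates, first for the model problem. The exponent $a$ in \eqref{omega} may be decreased finitely many times. It always depends only on $n$ and $\cM$.

\begin{proposition}\label{prop:model}
For each model solution in $Q_1$ there is $j\ge0$ such that, for $0<\rho\le1/2$,
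\begin{equation}\label{modellaw}
 |I(\rho)-j|+m(\rho)\le C\omega(\rho)G(1),\qquad G(\rho)\le Cj+C\omega(\rho)G(1).
\end{equation}
\end{proposition}
\begin{proof}
Let $G(1)=1$, and write $G_k,I_k,m_k$ for the values at $2^{-k}$. Then $G_{k+1}\le4G_k$ and $I_k\lesssim G_k$. By Lemma~\ref{lem:tangential}, $m_k\le m_1\lesssim1$ for $k\ge1$.

\emph{1. Polynomial growth.} Let $G_k^*=\max_{i\le k}G_i$. By \eqref{drift}, $I_i\lesssim1+k(G_k^*)^{1/p}$ for $i\le k$. Then \eqref{step} gives
\[
 G_k^*\le\tfrac12G_k^*+C+Ck(G_k^*)^{1/p},\qquad\text{so that}\qquad G_k\lesssim(1+k)^q.
\]

\emph{2. Decay of $m$.} For $i\ge2$, apply \eqref{hole} with $r=2^{-i^2}$ and $\rho=2^{-2i-1}$:
\[
 m_{(i+1)^2}\le\lambda m_{i^2}+C2^{-2i/q}\,i^{2q}.
\]
Hence $m_{i^2}\lesssim e^{-ci}$. Since $m$ is monotone, $m_k\lesssim e^{-c\sqrt k}$.

\emph{3. Conclusion.} By Steps 1 and 2, the right side of \eqref{drift} at $r=2^{-k}$ is at most $Ce^{-c\sqrt k}$, with a smaller $c$. Summing, we see that $I(\rho)$ has a limit $j\ge0$ and that the first estimate in \eqref{modellaw} holds. Finally, iterate \eqref{step} from an index within $k_0$ of $k/2$ up to $k$. This gives
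\[
 G_k\lesssim2^{-k/(2k_0)}(1+k)^q+j+e^{-c\sqrt k}.
\]
Intermediate radii are covered by $G(\rho)\le4G_k$ for $2^{-k-1}\le\rho\le2^{-k}$.
\end{proof}

Now let $(u,\sigma)$ solve \eqref{P}, and fix a compact set $K\subset\gamma$. For $z\in K$ there is a $C^2$ diffeomorphism $\Psi_z$ from a fixed small cube onto a neighborhood of $z$, such that
\[
 \Psi_z(0)=z,\qquad D\Psi_z(0)\in SO(3),\qquad\Psi_z(x)\in\Gamma\iff x\in\Gamma_0.
\]
The $C^2$ norms can be taken uniformly bounded. We rotate the axes so that $D\Psi_z(0)=\mathrm{Id}$. Constants $C_K$, and those in $O(\cdot)$, may depend on $K$, $\Gamma$, $A$ and the solution, but not on $z$ or $r$. Define
\[
 G_z(r)=\frac1{r^2}\int_{Q_r}|\sigma\circ\Psi_z|^q,\qquad I_z(r)=\cJ[X_{z,r}],\qquad X_{z,r}\circ\Psi_z=\eta_r\,\partial_1\Psi_z.
\]
Set $H=1+G_z(r)$ and $b=(H/r)^{1/q}$. On $D_1$ consider the rescaled fields
\[
 U(x)=b^{-n}r^{-1}u(\Psi_z(rx)),\qquad\Sigma(x)=b^{-1}\sigma(\Psi_z(rx)).
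\]
Note that $\|\Sigma\|_{L^q(Q_1)}\le1$.

\begin{lemma}\label{lem:approx}
Let $\beta=(n-1)/(3q^2)$ and let $r$ be small. After a rigid motion is subtracted from $u$, there is a model solution $(v,\tau)$ in $Q_1$ with
\begin{equation}\label{approx}
 \|U\|_{W^{1,p}(D_1)}\le C_K,\qquad\|U-v\|_{W^{1,p}(D_1)}+\|\Sigma-\tau\|_{L^q(Q_1)}\le C_Kr^{3\beta}.
\end{equation}
If $G$ and $I$ refer to $(v,\tau)$, then
\begin{equation}\label{transfer}
 |G_z(\rho r)-HG(\rho)|+|I_z(\rho r)-HI(\rho)|\le C_KHr^\beta\qquad\text{for }r^\beta\le\rho\le1.
\end{equation}
\end{lemma}
\begin{proof}
Put $\varepsilon=r^{(n-1)/q}$, so that $r\le\varepsilon$, $b^{1-n}\le\varepsilon$ and $\varepsilon^{1/q}=r^{3\beta}$. With $P(x)=D\Psi_z(rx)^{-1}=\mathrm{Id}+O(r)$, the constitutive law reads
\[
 \sym(\nabla U\,P)=N(\Sigma)+b^{1-n}A\Sigma.
\]
Choose the rigid motion so that $U$ and $\skw(\nabla U\,P)$ have mean zero. Korn's inequality gives $\|\nabla U\|_p\le C_K(1+r\|\nabla U\|_p)$. This proves the first bound in \eqref{approx}. It follows from this bound and \eqref{weak} that
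\begin{equation}\label{almost}
 \|e(U)-N(\Sigma)\|_p\le C_K\varepsilon,\qquad\Bigl|\int\Sigma:\nabla\varphi\Bigr|\le C_K\varepsilon\|\nabla\varphi\|_p\quad(\varphi\in\cW_1).
\end{equation}

Let $\tau$ minimize $\int\bigl(\frac1q|\tau|_M^q-\tau:e(U)\bigr)$ over the annihilator of $e(\cW_1)$ in $L^q(Q_1;\Sy)$. By Lemma~\ref{lem:pressure} the functional is coercive there, so $\tau$ exists and $\|\tau\|_q\le C_K$. The space $e(\cW_1)$ is closed in $L^p$ by \eqref{korn}. The Euler--Lagrange equation therefore gives $N(\tau)=e(v)$ for some $v\in U+\cW_1$. Thus $(v,\tau)$ is a model solution, and $\|\nabla(v-U)\|_p\le C_K$. By \eqref{almost},
\[
 \int(\tau-\Sigma):(N(\tau)-N(\Sigma))=\int(\tau-\Sigma):e(v-U)+O(\varepsilon)=O(\varepsilon).
\]
Now \eqref{mono}, Lemma~\ref{lem:pressure} and \eqref{almost} give $\|\tau-\Sigma\|_q\le C_K\varepsilon^{1/q}$. The bound for $U-v$ follows from \eqref{Nlip} and \eqref{korn}.

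For \eqref{transfer}, observe that $G_z(\rho r)=H\rho^{-2}\int_{Q_\rho}|\Sigma|^q$ and $b^qr=H$. Also, at the point $\Psi_z(rx)$,
\[
 W=b^q\bigl(\tfrac1p|\Sigma|_M^q+\tfrac12b^{1-n}A\Sigma:\Sigma\bigr),\qquad
 r^2DX_{z,\rho r}=e_1\otimes\nabla\eta_\rho(x)+O(r\rho^{-2}).
\]
Changing variables in \eqref{Jdef} and using \eqref{approx}, we bound both differences by $C_KH\rho^{-2}r^{3\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1. The energy law.} Take $r_0$ small and define $r_{i+1}=r_i^{1+\beta/3}$ and $H_i=1+G_z(r_i)$. If $s\in[r_{i+2},r_{i+1}]$, then $s/r_i\in[r_i^\beta,r_i^{\beta/3}]$. Apply Lemma~\ref{lem:approx} at scale $r_i$, and Proposition~\ref{prop:model} to the resulting model solution. After decreasing $a$, we get for all such $s$
\begin{equation}\label{iteration}
 |I_z(s)-I_z(r_{i+1})|\le C_K\omega(r_i)H_i,\qquad G_z(s)\le CI_z(r_{i+1})+C_K\omega(r_i)H_i.
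\end{equation}
The numbers $H_0$, $H_1$ and $I_z(r_1)$ are bounded uniformly in $z\in K$. Hence
\[
 H_{i+2}\le C_K\Bigl(1+\sum_{l\le i}\omega(r_l)H_l\Bigr).
\]
Since $\log(1/r_i)$ grows geometrically, $\sum_{l\ge i}\omega(r_l)\le C_K\omega(r_i)$. The discrete Gronwall inequality shows that $H_i\le C_K$. By \eqref{iteration}, the limit $J(z)=\lim_{s\to0}I_z(s)\ge0$ exists. Decreasing $a$ once more, we obtain
\begin{equation}\label{rate}
 |I_z(s)-J(z)|\le C_K\omega(s),\qquad G_z(s)\le CJ(z)+C_K\omega(s).
\end{equation}
Conversely, \eqref{equiv} and \eqref{transfer} with $\rho=1$ give $I_z(s)\le CG_z(s)+C_Ks^\beta$. In the same way, \eqref{equiv} and \eqref{approx} show that $s^{-2}\int_{Q_s}|e(u)\circ\Psi_z|^p$ is comparable to $G_z(s)$, up to an error $C_Ks^\beta$. Finally,
\[
 \Psi_z(Q_{s/2})\subset B_s(z)\subset\Psi_z(Q_{2s})
\]
for small $s$, and the Jacobian is $1+O(s)$. This proves (ii).

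\emph{2. The density.} At $y=\Psi_z(te_3)$ with $|t|\le r$, we have
\[
 X_{z,r}\cdot\nu=r^{-1}\chi(t/r)(1+O(r)),\qquad|t|=|y-z|+O(r^2).
\]
Since $I_z(r)$ is bounded and $\chi=1$ on $[-1/4,1/4]$, formula \eqref{measure} gives $\mu(B_r(z))\le C_Kr$. It then gives
\[
 I_z(r)=\frac1r\int_\gamma\chi\Bigl(\frac{|y-z|}r\Bigr)d\mu(y)+O(r).
\]
The integral is continuous in $z$, and by \eqref{rate} it converges to $J$ uniformly on $K$. As $K$ is arbitrary, $J$ is continuous and $\mu$ has a locally bounded density with respect to $\cH^1$. This density equals $J$ at its Lebesgue points, because $\int\chi=1$. This proves (i).

\emph{3. Blow-ups.} Put $u_k=r_k^{-1/q}u(\Psi_z(r_k\,\cdot))$ and $\sigma_k=r_k^{1/q}\sigma(\Psi_z(r_k\,\cdot))$, where now $r_k\to0$ is the given sequence. For fixed $R$, apply Lemma~\ref{lem:approx} at the scales $2Rr_k$. The factors $H$ are bounded by \eqref{rate}. By Lemma~\ref{lem:compact}, after rigid motions are subtracted from $u$, a subsequence of $(u_k,\sigma_k)$ converges strongly in $W^{1,p}(D_R)\times L^q(Q_R)$ to a model solution. Take a diagonal subsequence. The limiting displacements for different $R$ differ by rigid motions, so they can be patched together. We obtain a model solution $(u_\infty,\sigma_\infty)$ in all of $\R^3$. By \eqref{transfer} and \eqref{rate}, it satisfies
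\begin{equation}\label{entire}
 I(\rho)=J(z),\qquad G(\rho)\le CJ(z)\qquad\text{for all }\rho>0.
\end{equation}
The maps $x\mapsto\Psi_z^{-1}(z+r_kx)/r_k$ tend to the identity in $C^1_{\rm loc}$. Hence $r_k^{1/q}\sigma(z+r_k\,\cdot)$ also converges to $\sigma_\infty$.

Proposition~\ref{prop:model}, rescaled to $Q_R$, gives $m(\rho)\lesssim\omega(\rho/R)J(z)$. Letting $R\to\infty$, we get $m\equiv0$. By \eqref{dsigma}, $\sigma_\infty$ is independent of $x_3$. Therefore $e(\partial_3u_\infty)=0$, and $\partial_3u_\infty$ is a rigid motion. By \eqref{korn} and \eqref{entire}, there are skew matrices $R_\rho$ with
\[
 \rho^{-3}\int_{Q_\rho}|\nabla u_\infty-R_\rho|^p\lesssim J(z)/\rho\longrightarrow0\qquad(\rho\to\infty).
\]
Thus $\partial_3u_\infty$ is a constant vector orthogonal to $e_3$, and it can be removed by subtracting a rigid motion. The density of the $J$-integral is then constant, and it equals $J(z)$ by \eqref{entire}.
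\end{proof}

The same law governs the jump $[u]$ of the displacement across the crack.

\begin{corollary}\label{cor:opening}
For every $z\in\gamma$, the lower and upper limits as $r\to0$ of
\[
 r^{-2-\frac1{n+1}}\int_{\Gamma\cap B_r(z)}|[u]|\,d\cH^2
\]
lie between $cJ(z)^{\frac n{n+1}}$ and $CJ(z)^{\frac n{n+1}}$, where $c,C>0$ depend only on $n$ and $M$.
\end{corollary}
\begin{proof}
Rigid motions do not affect $[u]$. By Step 3 above and the trace theorem, every limit point equals $\int_{\Gamma_0\cap B_1}|[u_\infty]|$ for a model solution satisfying \eqref{entire}. The upper bound follows from \eqref{korn} and the trace inequality.

For the lower bound we may assume by homogeneity that $J(z)=1$. If there were no uniform $c$, Lemma~\ref{lem:compact} would produce a model solution with $I(1/2)=1$ and no jump in $Q_{1/2}$. It solves \eqref{P} in $Q_{1/2}$ with an empty crack. Lemma~\ref{lem:remainder} then gives $I(1/2)=0$, a contradiction.
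\end{proof}

\section{The separable fields}\label{sec:fields}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Here $M$ is given by \eqref{plane} and $\alpha=1/q$. We use polar components, and write $T=(T_r,T_\theta)=(S_{r\theta},S_{\theta\theta})$ and $N=N(S)$. The equations for the separable pair are $N_{rr}=\alpha U_r$ and
\begin{equation}\label{ode}
 \begin{aligned}
 U_r'&=2N_{r\theta}+(1-\alpha)U_\theta,&\qquad T_r'&=T_\theta-(1-\alpha)S_{rr},\\
 U_\theta'&=N_{\theta\theta}-U_r,&T_\theta'&=-(2-\alpha)T_r.
 \end{aligned}
\end{equation}
The relation $N_{rr}=\alpha U_r$ says that $S_{rr}$ is the unique maximizer in
\[
 E(U_r,T)=\max_{S_{rr}}\bigl(\alpha U_rS_{rr}-\tfrac1q|S|_M^q\bigr).
\]
Thus $S_{rr}$ is a continuous function of $(q,U_r,T)$, with $|S_{rr}|\lesssim|T|+|U_r|^{p-1}$. The function $E$ is $C^1$, and
\[
 dE=\alpha S_{rr}\,dU_r-2N_{r\theta}\,dT_r-N_{\theta\theta}\,dT_\theta.
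\]
So \eqref{ode} is a system for $y=(U,T)\in\R^4$ with continuous right side. Along solutions, $\varrho=|U|^p+|T|^q$ satisfies $|\varrho'|\lesssim\varrho$. Nonzero solutions therefore neither blow up nor vanish.

\emph{1. A conservation law.} Isotropy gives $N_{r\theta}(S_{rr}-T_\theta)=(N_{rr}-N_{\theta\theta})T_r$. Also
\[
 2N_{r\theta}T_r+N_{\theta\theta}T_\theta=|S|_M^q-\alpha U_rS_{rr}.
\]
Substituting \eqref{ode} and these two identities, we find
\[
 (\alpha\,U\cdot T)'=-(E+\alpha U_\theta T_r),\qquad(E+\alpha U_\theta T_r)'=\alpha\,U\cdot T.
\]
Hence $f=U\cdot T$ solves $f''+f=0$.

For mode I we take at $\theta=0$ the data $U_\theta=T_r=0$, with $(U_r,T_\theta)$ on the unit circle. For mode II we take $U_r=T_\theta=0$, with $(U_\theta,T_r)$ on the unit circle. In both cases $f(0)=0$, so $U\cdot T=0$ at $\theta=\pi$. Define
\[
 Z(y)=|U|^2-|T|^2+2i(U_rT_\theta-U_\theta T_r).
\]
When $U\cdot T=0$, we have $|Z|=|y|^2$, and $Z\in[0,\infty)$ only if $T=0$. We must find a datum for which $Z(y(\pi))$ is real and nonnegative.

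\emph{2. The linear case.} For $q=2$ the system is linear. Elimination gives
\[
 T_\theta''''+\tfrac52T_\theta''+\tfrac9{16}T_\theta=0,
\]
and expresses the other components through $T_\theta$ and its derivatives. All components are thus combinations of the sines and cosines of $\theta/2$ and $3\theta/2$. The even ones vanish at $\pi$. For every $q$, the system is invariant under $y\mapsto-y$ and under the reflection
\begin{equation}\label{reflection}
 (U_r,U_\theta,T_r,T_\theta)(\theta)\longmapsto(U_r,-U_\theta,-T_r,T_\theta)(-\theta).
\end{equation}
For $q=2$ and mode I, the components $U_r$ and $T_\theta$ are therefore even. The data are mapped linearly and bijectively to $(U_\theta,T_r)(\pi)$, and $Z(y(\pi))=(U_\theta-iT_r)^2(\pi)$. For mode II we get $Z(y(\pi))=(U_r+iT_\theta)^2(\pi)$ in the same way. In both cases the image of the circle of data has winding number $\pm2$.

\emph{3. Homotopy.} Let the exponent vary over $[2,n+1]$. On $[0,\pi]$, all solutions with the above data stay in one compact subset of $\R^4\setminus\{0\}$. Cut off the right side of \eqref{ode} outside a neighborhood of this set. Approximate it, uniformly in $(q,y)$, by smooth fields, and let $y_k$ denote their solutions. By the Arzel\`a--Ascoli theorem, for any choice of exponents and data, a subsequence of $y_k$ converges uniformly to a solution of \eqref{ode}.

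Step 1 then shows that, for large $k$, $Z(y_k(\pi))\ne0$ for all exponents and data. At $q=2$ the solutions of \eqref{ode} are unique, so the winding number of $Z(y_k(\pi))$ is $\pm2$ for large $k$. It keeps this value at $q=n+1$. Some datum therefore gives $Z(y_k(\pi))>0$. Passing to the limit, we obtain a nonzero solution of \eqref{ode} with $T(\pi)=0$.

Extend it to $[-\pi,0]$ by \eqref{reflection} for mode I, and by the negative of \eqref{reflection} for mode II. The extension is continuous, solves \eqref{ode}, and has $T(\pm\pi)=0$. The corresponding fields have locally finite energy, since $1/r$ is locally integrable in the plane. They satisfy the weak equation across the tip, because a point has zero $p$-capacity for $p<2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF1} M. Bildhauer, M. Fuchs, \emph{Smoothness of weak solutions of the Ramberg/Osgood equations on plane domains}, Preprint 168, Universit\"at des Saarlandes, 2006.
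\bibitem{BF2} M. Bildhauer, M. Fuchs, \emph{Continuity properties of the stress tensor in the 3-dimensional Ramberg/Osgood model}, Preprint 169, Universit\"at des Saarlandes, 2006.
\bibitem{B99} M. Buliga, \emph{Energy concentration and brittle crack propagation}, arXiv:math/0510225.
\bibitem{B07} M. Buliga, \emph{Equilibrium and absolute minimal states of Mumford--Shah functionals and brittle fracture propagation}, arXiv:0704.2687.
\bibitem{Ch67} G. P. Cherepanov, \emph{Crack propagation in continuous media}, J. Appl. Math. Mech. 31 (1967), 503--512.
\bibitem{CDD03} M. Costabel, M. Dauge, R. Duduchava, \emph{Asymptotics without logarithmic terms for crack problems}, Comm. Partial Differential Equations 28 (2003), 869--926.
\bibitem{DE08} L. Diening, F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008), 523--556.
\bibitem{DRS10} L. Diening, M. R\r u\v zi\v cka, K. Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87--114.
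\bibitem{Gi03} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{H68} J. W. Hutchinson, \emph{Singular behaviour at the end of a tensile crack in a hardening material}, J. Mech. Phys. Solids 16 (1968), 13--31.
\bibitem{K06a} D. Knees, \emph{Global regularity of the elastic fields of a power-law model on Lipschitz domains}, Math. Methods Appl. Sci. 29 (2006), 1363--1391.
\bibitem{K06b} D. Knees, \emph{Griffith-formula and $J$-integral for a crack in a power-law hardening material}, Math. Models Methods Appl. Sci. 16 (2006), 1723--1749.
\bibitem{KS06} D. Knees, A.-M. S\"andig, \emph{Regularity of elastic fields in composites}, in Multifield Problems in Solid and Fluid Mechanics, Springer, 2006.
\bibitem{LLN26} C. Labourie, A. Lemenant, M. Nahon, \emph{Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula}, arXiv:2611.09562.
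\bibitem{NP90} T. Nakamura, D. M. Parks, \emph{Three-dimensional crack front fields in a thin ductile plate}, J. Mech. Phys. Solids 38 (1990), 787--812.
\bibitem{O26} A. Ortega, \emph{Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian}, arXiv preprint, November 2026.
\bibitem{R67} J. R. Rice, \emph{Stresses due to a sharp notch in a work-hardening elastic-plastic material loaded by longitudinal shear}, J. Appl. Mech. 34 (1967), 287--298.
\bibitem{R68} J. R. Rice, \emph{A path independent integral and the approximate analysis of strain concentration by notches and cracks}, J. Appl. Mech. 35 (1968), 379--386.
\bibitem{RR68} J. R. Rice, G. F. Rosengren, \emph{Plane strain deformation near a crack tip in a power-law hardening material}, J. Mech. Phys. Solids 16 (1968), 1--12.
\bibitem{S98} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.
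\bibitem{SY15} L. V. Stepanova, E. M. Yakovleva, \emph{Asymptotic stress field in the vicinity of a mixed-mode crack under plane stress conditions for a power-law hardening material}, J. Mech. Mater. Struct. 10 (2015), 367--393.
\bibitem{T83} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations 8 (1983), 773--817.
\bibitem{Wi71} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
\bibitem{W57} M. L. Williams, \emph{On the stress distribution at the base of a stationary crack}, J. Appl. Mech. 24 (1957), 109--114.
\bibitem{ZFW97} L. Zhang, T. Fan, W. Wang, \emph{Exact analytic solution of the basic problem of nonlinear fracture theory} (in Chinese), Sci. China Ser. A 27 (1997), no.~12.
\end{thebibliography}
\end{document}
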